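# Optimal Online Algorithms for Matching Platforms with Predictable and Adversarial Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching platform can forecast part of its traffic, but unforeseen arrivals compete for the same resources. In the semi-online model of Kumar, Purohit, Schild, Svitkina and Vee (2019), predictable arrivals are known in advance and are interleaved with adversarial ones. The parameter $\delta$ is the fraction of the optimum that the predictable arrivals cannot supply alone. Kumar et al. gave an integral algorithm with competitive ratio $1-\delta+\delta^2(1-1/e)$ and conjectured that the upper bound $1-\delta e^{-\delta}$ is attainable. We prove this conjecture with a polynomial-time algorithm that does not know $\delta$. In a step resembling the adaptive capacity idea of Manshadi et al. (2022), it removes the capacity reserved for one channel and ranks what remains, with ranks that depend on how likely each resource was to be reserved. We also determine the optimal ratios for vertex-weighted matching and small-bid budgeted allocation when a bound on the unpredictable share is given.

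## 1. Introduction

Platforms that match arriving users to limited resources often know a good deal about their future traffic. An advertising platform can forecast its routine impressions, and a volunteering platform knows its regular participants. Both also face spikes, such as those caused by breaking news, whose size and composition cannot be forecast.

Each kind of traffic is easy to handle alone. *Predictable traffic* can be matched optimally in advance. For *adversarial traffic*, the Ranking algorithm obtains the best possible fraction, $1-1/e$, of the optimum (Karp et al. 1990). The difficulty is that a resource committed to a predictable user may be the only one that a later, unforeseen user can accept. This leads to our research question: *how much of the optimum can a platform guarantee when only part of its traffic is predictable?*

Kumar et al. (2019) posed this question as *semi-online bipartite matching*. They showed that $1-\delta e^{-\delta}$ is the optimal ratio when arrivals may be split fractionally, and they conjectured the same answer for integral matching. To our knowledge, their bound $1-\delta+\delta^2(1-1/e)$ has remained the best integral guarantee that uses the forecast. For $\delta\ge 1/(e-1)\approx0.58$, it is no better than ignoring the forecast.

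### 1.1. Our Contributions

Our approach resembles the Adaptive Capacity algorithm of Manshadi et al. (2022). That algorithm removes the capacity consumed by one traffic channel and balances the other channel on what is left. Its analysis assigns pseudo-rewards by channel and uses convexity to bound their sum over all resources at once. In this analogy, predictable traffic plays the role of their external traffic.

**Failure of uniform ranks:** The direct approach reserves resources for the predictable traffic and runs Ranking on the rest. Both integral algorithms of Kumar et al. have this form. We show that no algorithm of this form attains the conjectured ratio (Proposition 2).

**Residual Ranking algorithm:** We reserve resource $u$ with a chosen probability $\ell_u$. If it is not reserved, its rank is uniform on $[\ell_u,1]$ rather than on $[0,1]$. Reservations are necessarily dependent, which invalidates the usual analysis of Ranking. We show that negative dependence has exactly the sign needed to repair it. This proves the conjecture for all $\delta$ simultaneously (Theorem 1).

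**Optimal ratios with weights:** With weights, two natural definitions of the unpredictable share come apart, and we find the optimal ratio for each. For the definition of Esfandiari et al. (2015), it is still $1-\delta e^{-\delta}$ (Theorem 2). For that of Kumar et al., it is a strictly smaller function $\Gamma(\delta)$ (Theorem 3). These two algorithms take $\delta$ as an input, and Example 1 shows that this cannot be avoided.

## 2. Related Work

Our results connect three lines of research.

**Online Matching:** Ranking was extended to vertex weights by Aggarwal et al. (2011), and Mehta et al. (2007) treated budgeted allocation with small bids. Our edge-by-edge argument adapts the randomized primal-dual analysis of Devanur et al. (2013). The pseudo-reward terminology comes from the LP-free approach of Goyal and Udwani (2019), as used by Manshadi et al. (2022).

**Hybrid Traffic Models:** Esfandiari et al. (2015) mix a stochastic forecast with adversarial spikes. They prove the upper bound $1-\delta e^{-\delta}$, which their weighted algorithm does not match. Kumar et al. (2019) attain this bound for unweighted fractional matching. They spread the predictable traffic along the matching skeleton of Goel et al. (2012) and run water-filling from the resulting levels. Our balanced reservation is theirs, and Residual Ranking is an integral counterpart of their fractional algorithm. Concave programs like ours appear in multi-stage matching (Feng and Niazadeh 2022). Jin and Ma (2022) and Lindermayr et al. (2026) study the different setting in which advice may be wrong.

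**Dependent Rounding:** Fractional matchings cannot in general be rounded online without loss (Buchbinder et al. 2023), so the conjecture does not follow from the fractional result. Pollner et al. (2025) show that the rounding scheme of Gandhi et al. (2006) makes resource availabilities negatively associated. They use this in a two-stage problem whose second stage arrives all at once. We need only a consequence of negative association, called weak negative regression by Qiu and Singla (2022), and we give a short direct construction. What is new here is its use with truncated ranks when the remaining traffic arrives online.

## 3. Model

An instance $I$ has a set $U$ of resources, each with unit capacity and weight $w_u>0$, and a finite sequence of arrivals. Assigning arrival $v$ to resource $u$ adds load $a_{uv}$. Resource $u$ yields $w_u\min\{1,\text{total load}\}$. We consider two settings.

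- In *matching*, $a_{uv}\in\{0,1\}$, and $u,v$ are neighbors if $a_{uv}=1$. Larger integer capacities are modeled by copies of a resource.
- In *budgeted allocation*, $w_u$ is a budget and $a_{uv}\le\varepsilon\le1$ is a bid divided by that budget. If budgets may not be exceeded, dropping overflowing arrivals costs a further factor of at most $1-\varepsilon$.

**Arrival dynamics:** The arrivals consist of a predictable set $P$, known in advance, and an adversarial set $A$. The set $A$ and the order of all arrivals are fixed without seeing the algorithm's random choices. Channels need not be labeled, since an arrival identical to an unseen member of $P$ can be treated as that member. In matching, $H$ denotes the graph between $U$ and $P$.

**Platform's decisions and objective:** The platform irrevocably assigns each arrival to at most one resource, aiming to maximize the expected total value.

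**Performance metric:** An *allocation* is a vector $x\ge0$ with $\sum_u x_{uv}\le1$ for all $v$ and $\sum_v a_{uv}x_{uv}\le1$ for all $u$. Its predictable and adversarial loads are
$$y_u=\sum_{v\in P}a_{uv}x_{uv},\qquad s_u=\sum_{v\in A}a_{uv}x_{uv}.$$
Let $\mathcal L\subseteq[0,1]^U$ be the polytope of all predictable load vectors. It is known in advance, and we call its points *reservations*.

**Definition 1 (Benchmark).** $\mathrm{OPT}$ is the maximum of $w\cdot(y+s)$ over allocations, and $\mathrm{OPT}_P=\max_{y\in\mathcal L}w\cdot y$.

In matching, these are the weights of optimal matchings. In budgeted allocation, they are upper bounds on the integral optima. We assume $\mathrm{OPT}>0$.

**Definition 2 (Unpredictable Share).** Let $\delta(I)=1-\mathrm{OPT}_P/\mathrm{OPT}$. Let $\hat\delta(I)$ be the minimum of $w\cdot s/\mathrm{OPT}$ over optimal allocations.

The first is the parameter of Kumar et al., and the second is that of Esfandiari et al. We always have $\delta(I)\le\hat\delta(I)$. The two agree in unweighted matching, because augmenting a maximum matching of $H$ to a maximum matching of the whole graph never unmatches an arrival.

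**Definition 3 (Competitive Ratio).** The competitive ratio of an algorithm at $\delta$ is the infimum of $\mathbb E[\mathrm{ALG}]/\mathrm{OPT}$ over instances with $\delta(I)\le\delta$.

Throughout, $\psi(x)=\max\{0,1-e^{x-1}\}$.

## 4. Results

Section 4.1 explains why the existing approach falls short and introduces our algorithm. Section 4.2 resolves the conjecture, Section 4.3 treats weights, and Section 4.4 discusses the results.

### 4.1. Warm-up: Reserving Capacity for Predictable Traffic

We begin with the known upper bound, which we reprove in Appendix A.1.

**Proposition 1 (Upper Bound; Esfandiari et al. 2015).** *No online algorithm, even a fractional one, guarantees more than $1-\delta e^{-\delta}$ on unweighted instances with $\delta(I)=\hat\delta(I)\le\delta$.*

#### 4.1.1. The failure of uniform ranks.

Call an algorithm *uniform* if it follows a possibly random maximum matching of $H$, chosen in advance, and serves adversarial arrivals by running Ranking on the other resources.

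**Proposition 2 (Upper Bound on Uniform Algorithms).** *At $\delta=(e+1)/(e+3)$, every uniform algorithm has competitive ratio at most $(e+1)/(e+3)<0.651$, whereas $1-\delta e^{-\delta}>0.660$.*

The proof is in Appendix A.2. A uniform algorithm treats a resource that happened to escape reservation like one that was never at risk. The first is scarcer in expectation and should be used later.

#### 4.1.2. Accounting for reservations: the Residual Ranking algorithm.

We reserve resources with the following lottery, constructed in Appendix A.3.

**Lemma 1 (Reservation Lottery).** *In the matching setting, for every $\ell\in\mathcal L$ one can sample in polynomial time a matching $M$ of $H$ whose set $B$ of covered resources has two properties.*

*(a) $\Pr[u\in B]=\ell_u$ for every $u$.*

*(b) For every $u$ and every nondecreasing set function $g$,*
$$\mathbb E\big[\mathbb 1\{u\notin B\}\,g(B\setminus\{u\})\big]\ \ge\ (1-\ell_u)\,\mathbb E\big[g(B\setminus\{u\})\big].$$

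Property (b) says that when $u$ is unreserved, the other resources tend to be reserved more.

**Algorithm 1: Residual Ranking ($\mathrm{RR}$), given $\ell\in\mathcal L$.**

1. Sample $M$ and $B$ by Lemma 1.
2. Independently, draw a rank $\rho_u$ uniformly from $[\ell_u,1]$ for each $u$.
3. Match each predictable arrival to its partner in $M$, if it has one.
4. Match each adversarial arrival to the free neighbor outside $B$ with the largest $w_u\psi(\rho_u)$, if there is one. Break ties by index.

For budgeted allocation we use the analogous rule with fill levels in place of ranks.

**Algorithm 2: Residual Balance ($\mathrm{RB}$), given $\ell\in\mathcal L$.**

1. Fix an allocation $x$ of $P$ with loads $\ell$, and set levels $q_u=\ell_u$.
2. Assign each predictable arrival $v$ to $u$ with probability $x_{uv}$, independently.
3. Assign each adversarial arrival $v$ to the $u$ maximizing $w_ua_{uv}\psi(q_u)$, if this is positive, and add $a_{uv}$ to $q_u$.

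### 4.2. Equal Weights

The *balanced reservation* is the minimizer of $\sum_u(1-\ell_u)^2$ over $\mathcal L$. It solves a convex quadratic program that depends only on $H$.

**Theorem 1 (The Semi-Online Matching Conjecture).** *On every unweighted matching instance $I$, Residual Ranking with the balanced reservation satisfies*
$$\mathbb E[\mathrm{RR}]\ \ge\ \big(1-\delta(I)e^{-\delta(I)}\big)\,\mathrm{OPT}.$$

By Proposition 1, this is optimal for every $\delta$. No perfect matching is assumed. We prove the theorem in Section 5.

### 4.3. General Weights

With weights, no single algorithm is optimal for all shares.

**Example 1 (The Share Must Be Specified).** One predictable arrival is adjacent to resources of weights $1$ and $1-\eta$, for small $\eta>0$. An algorithm with ratio $1$ at share $0$ must match it to the first resource. If an adversarial arrival adjacent only to that resource follows, the algorithm obtains $1/(2-\eta)$ of the optimum. This is below $1-1/e$, which is attainable at every share.

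We therefore let the algorithm depend on a parameter $\delta\in[0,1]$. Define
$$\kappa=\delta^2e^{-\delta},\qquad b=1-(1-\delta+\delta^2)e^{-\delta}.\tag{1}$$
Direct calculation gives
$$0\le b\le1-\kappa,\qquad (1-\kappa)(1-\delta)+b\delta=1-\delta e^{-\delta}.\tag{2}$$

**Theorem 2 (Optimal Ratio for the Share $\hat\delta$).** *For every $\delta$ and every predictable set, there is a reservation such that, for all adversarial traffic and every allocation with loads $(y,s)$,*
$$\mathbb E[\mathrm{RR}]\ \ge\ (1-\kappa)\,w\cdot y+b\,w\cdot s.$$
*In particular, $\mathbb E[\mathrm{RR}]\ge(1-\delta e^{-\delta})\mathrm{OPT}$ whenever $\hat\delta(I)\le\delta$, which is optimal. In budgeted allocation, $\mathrm{RB}$ has the same guarantees up to a factor $1-2\sqrt\varepsilon$.*

**Remark 1 (Sampled Forecasts).** In the model of Esfandiari et al., the predictable traffic consists of $f$ independent draws from a known distribution $(p_j)$ over finitely many types, and the share is a ratio of expected values. The budgeted part of Theorem 2 holds there with factor $1-2\sqrt\varepsilon-2/\sqrt\mu$, where $\mu=\min_j fp_j$. Their upper bound is therefore asymptotically attainable with weights, at any prescribed share.

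The proofs of Theorem 2 and Remark 1 are in Appendix A.4.

The share $\delta(I)$ is harder to exploit, because the forecast may promise value that the overall optimum obtains from adversarial arrivals instead. For $x,z,\theta\in[0,1]$, let $F(x,z)=x+(1-z)\psi(x)$ and
$$f_0(\theta)=\min_{z\in[0,1]}F\big((1-\theta)z,\,z\big),\qquad f_1(\theta)=\min_{z\in[0,1]}F\big(\theta+(1-\theta)z,\,z\big).$$

**Theorem 3 (Optimal Ratio for the Share $\delta$).** *The optimal competitive ratio at $\delta$ for vertex-weighted matching is*
$$\Gamma(\delta)=\max_{\theta\in[0,1]}\big\{(1-\delta)f_1(\theta)+\delta f_0(\theta)\big\}.$$
*It is attained by $\mathrm{RR}$, and fractional algorithms cannot exceed it. It is also the optimal ratio for budgeted allocation as $\varepsilon\to0$. Moreover, $\Gamma(\delta)=1-\delta$ for $\delta\le1/5$, and $\Gamma(\delta)<1-\delta e^{-\delta}$ for $0<\delta<1$.*

The proof is in Appendix A.5. The optimal reservation puts weight $\theta$ on an optimal plan for the forecast and weight $1-\theta$ on a plan that spreads the load.

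### 4.4. Discussion of Results and Managerial Implications

The table compares the guarantees. Its first row is the larger of the bound of Kumar et al. and $1-1/e$.

| | $\delta=0.2$ | $\delta=0.5$ | $\delta=0.8$ |
|---|---|---|---|
| Previous integral guarantee, unweighted | 0.825 | 0.658 | 0.632 |
| Optimal ratio, unweighted (Theorem 1) | 0.836 | 0.697 | 0.641 |
| Optimal ratio, weighted (Theorem 3) | 0.800 | 0.686 | 0.640 |

In every case we study, indivisibility has no worst-case cost: a lottery over reservations matches the best fractional algorithm. With equal weights, the platform does not need to estimate the size of a spike.

With unequal weights, it must choose how much to hedge. If the forecast alone is known to supply at least four fifths of the optimum, hedging cannot improve the worst-case guarantee. A wrong estimate degrades the guarantee gradually, since the linear bounds in Theorem 2 and in (6) below hold on every instance.

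## 5. Proof of Theorem 1

The proof has three steps. We first define pseudo-rewards by channel. We then bound the value of any reservation. Finally, we compare that value with the optimum, summing over all resources. We keep general weights so that the lemmas also serve Theorems 2 and 3.

**Step 1: Defining Pseudo-Rewards**

A predictable match is credited in full. By Lemma 1(a), these matches contribute $w\cdot\ell$ in expectation. When an adversarial arrival $v$ is matched to $u$, we split $w_u$ into
$$L_v=w_u\psi(\rho_u),\qquad K_u=w_ue^{\rho_u-1}.$$
All other $L_v$ and $K_u$ are zero. Hence
$$\mathbb E[\mathrm{RR}]=w\cdot\ell+\mathbb E\Big[\sum_{v\in A}L_v+\sum_{u\in U}K_u\Big].\tag{3}$$

**Step 2: Lower-bounding the Value of RR**

Define
$$W(\ell,s)=\sum_u w_u\big(\ell_u+s_u\psi(\ell_u)\big).$$

**Lemma 2 (Value of a Reservation).** *For every $\ell\in\mathcal L$ and every allocation with adversarial loads $s$, we have $\mathbb E[\mathrm{RR}]\ge W(\ell,s)$.*

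*Proof.* We show that every edge $(u,v)$ with $v\in A$ satisfies
$$\mathbb E[L_v+K_u]\ \ge\ w_u\psi(\ell_u).\tag{4}$$
Multiplying (4) by $x_{uv}$, summing, and using (3) then proves the lemma, because the pseudo-rewards are nonnegative and $x$ is a fractional matching. Inequality (4) is trivial if $\ell_u=1$, so assume $\ell_u<1$.

First fix all ranks and run the adversarial arrivals from two initial sets of free resources, one contained in the other. The containment persists. Indeed, if an arrival's choice from the larger set lies in the smaller set, both runs remove it. Otherwise, the larger set loses a resource outside the smaller one. It follows that $L_v$ is nondecreasing in the initial free set.

Let $\Theta\ge0$ be the value of $L_v$ in the run that starts from $U\setminus(B\cup\{u\})$. It depends only on $B\setminus\{u\}$ and the ranks $\rho_{-u}$ of the other resources. It has three properties.

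1. $L_v\ge\Theta$ in the actual run, whether or not $u\in B$.
2. For fixed $\rho_{-u}$, $\Theta$ is nonincreasing in $B\setminus\{u\}$.
3. If $u\notin B$ and $w_u\psi(\rho_u)>\Theta$, then $u$ is matched to an adversarial arrival.

The first two follow from monotonicity. For the third, suppose $u$ is still free when $v$ arrives. The two runs have then made the same choices so far, so $v$ prefers $u$ to every other free neighbor.

The rank $\rho_u$ is independent of $(B,\rho_{-u})$. Since $\psi'(\rho)=-e^{\rho-1}$ on $[0,1)$ and $\psi(1)=0$, property 3 gives
$$\begin{aligned}\mathbb E[K_u\mid B,\rho_{-u}]&\ge\frac{\mathbb 1\{u\notin B\}}{1-\ell_u}\int_{\ell_u}^1w_ue^{\rho-1}\,\mathbb 1\{w_u\psi(\rho)>\Theta\}\,d\rho\\&=\frac{\mathbb 1\{u\notin B\}}{1-\ell_u}\,\big(w_u\psi(\ell_u)-\Theta\big)^+.\end{aligned}$$
By property 2, the last factor is nondecreasing in $B\setminus\{u\}$ for fixed $\rho_{-u}$. The ranks are independent of $B$, so Lemma 1(b) yields
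$$\mathbb E[K_u]\ \ge\ \mathbb E\big[(w_u\psi(\ell_u)-\Theta)^+\big]\ \ge\ w_u\psi(\ell_u)-\mathbb E[\Theta].$$
Adding $\mathbb E[L_v]\ge\mathbb E[\Theta]$ proves (4). ∎

**Step 3: Bounding the Competitive Ratio of RR**

Fix $\delta$, take $\kappa$ and $b$ from (1), and set
$$\varphi(x)=(b-\psi(x))^+,\qquad c(x)=1-\kappa-\varphi(x).$$
The function $c$ is nonincreasing, and it is nonnegative by (2).

**Lemma 3 (Global Bound).** *Suppose $\ell\in\mathcal L$ satisfies*
$$\sum_u w_uc(\ell_u)\,y_u\ \le\ \sum_u w_uc(\ell_u)\,\ell_u\qquad\text{for all }y\in\mathcal L.\tag{5}$$
*Then $W(\ell,s)\ge(1-\kappa)\,w\cdot y+b\,w\cdot s$ for all $y\in\mathcal L$ and all $s$ with $0\le s_u\le1-y_u$.*

*Proof.* The function $h(x)=x(1-e^{-x})$ is convex on $[0,1]$, since $h''(x)=(2-x)e^{-x}$. Its tangent at $\delta$ is $(b+\kappa)x-\kappa$. At $x=1-\ell_u$, this gives $(1-\ell_u)(b-\psi(\ell_u))\le\kappa\ell_u$. The right side is nonnegative, so
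$$(1-\ell_u)\varphi(\ell_u)\le\kappa\ell_u.$$
Also, $s_u(\psi(\ell_u)-b)\ge-(1-y_u)\varphi(\ell_u)$. Using this and then (5),
$$\begin{aligned}W(\ell,s)-(1-\kappa)\,w\cdot y-b\,w\cdot s&\ge\sum_uw_u\big(\ell_u-\varphi(\ell_u)-c(\ell_u)y_u\big)\\&\ge\sum_uw_u\big(\ell_u-\varphi(\ell_u)-c(\ell_u)\ell_u\big)\\&=\sum_uw_u\big(\kappa\ell_u-(1-\ell_u)\varphi(\ell_u)\big)\ \ge\ 0.\qquad∎\end{aligned}$$

**Lemma 4 (One Reservation for All Shares).** *In unweighted matching, the balanced reservation satisfies (5) for every $\delta$.*

*Proof.* Let $x$ be a fractional matching of $H$ with the balanced loads $\ell$, and let $y\in\mathcal L$. For $t<1$, put $T=\{u:\ell_u\le t\}$.

Every predictable arrival adjacent to $T$ is fully allocated, and all of its mass goes to $T$. Otherwise we could add or move a little mass to its neighbor in $T$, which would reduce $\sum_u(1-\ell_u)^2$. Thus $\sum_{u\in T}\ell_u$ equals the number of predictable neighbors of $T$, and so
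$$\sum_{u\in T}\ell_u\ge\sum_{u\in T}y_u.$$
The same inequality holds for $T=U$, because $y_u\le\ell_u$ whenever $\ell_u=1$.

Since $c$ is nonnegative and nonincreasing, the vector $(c(\ell_u))_u$ is a nonnegative combination of the indicators of these sets $T$. This gives (5). ∎

To finish, set $\delta=\delta(I)$. Since $\hat\delta(I)=\delta(I)$ in unweighted matching, some optimal allocation has $\sum_uy_u=(1-\delta)\mathrm{OPT}$ and $\sum_us_u=\delta\,\mathrm{OPT}$. Lemmas 2–4 and (2) give $\mathbb E[\mathrm{RR}]\ge(1-\delta e^{-\delta})\mathrm{OPT}$. This proves Theorem 1. ∎

## 6. Conclusion

We have shown that $1-\delta e^{-\delta}$ is the optimal ratio for integral semi-online matching, as Kumar et al. conjectured. The same method gives the optimal ratios with vertex weights and with small bids, for a specified share.

Two questions remain open. With weights, we have not characterized all the curves that a single algorithm can guarantee when the share is unknown. We have also assumed that the predicted traffic does arrive, and it would be useful to extend the analysis to forecasts in which some predicted arrivals are wrong.

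## Appendix A. Omitted Proofs of Section 4

We use two elementary facts about $F$. It is nondecreasing and concave in $x\in[0,1]$. Also,
$$F(z,z)=1-(1-z)e^{-(1-z)}\ge1-1/e,$$
with equality only at $z=0$.

### A.1. Proof of Proposition 1

We use the triangular construction of Karp et al. (1990). A *spike of size $k$* on a set $C$ of resources picks a uniformly random sequence $u_1,\dots,u_k$ of distinct members of $C$. It then sends $k$ adversarial arrivals, the $j$th adjacent to $u_j,\dots,u_k$. Offline, the spike can fill all $k$ resources.

**Claim 1.** *If the average filled capacity in $C$ is $x$, then any online algorithm, even a fractional one, fills at most $k\psi(x)+1$ further capacity from the spike in expectation.*

*Proof.* Fix the algorithm's random choices. When arrival $j$ appears, the order of $u_j,\dots,u_k$ is uniform given the history. Each of them therefore receives expected load at most $1/(k-j+1)$ from that arrival. The expected unfilled capacity of $u_i$ before the spike is $1-x$. So the expected gain at $u_i$ is at most $\min\{1-x,\ \ln(k/(k-i))\}$. The sum over $i$ is at most
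$$1+k\int_0^1\min\{1-x,\,-\ln(1-\xi)\}\,d\xi=1+k\psi(x).\qquad∎$$

Take $N$ unit-weight resources and $k=\lfloor\delta N\rfloor$. First send $N-k$ predictable arrivals adjacent to all resources, and then a spike of size $k$. We have $\mathrm{OPT}=N$, and both shares equal $k/N$.

Put $z=1-k/N$. The average fill before the spike is at most $z$, so the algorithm obtains at most $NF(z,z)+1$ in expectation. Some fixed spike is at least as bad as the average. Letting $N\to\infty$ proves the proposition. ∎

These bounds apply to budgeted allocation as well. Replace each arrival by $m\ge1/\varepsilon$ consecutive copies of load $1/m$. An algorithm for the new instance is then a fractional algorithm for the original one.

### A.2. Proof of Proposition 2

Let $C$ consist of $4N$ resources, all adjacent to $2N$ predictable arrivals. Add $m=\lfloor(e-1)N\rfloor$ resources $u_1,\dots,u_m$ with no predictable neighbors. Choose $S\subseteq C$ of size $2N$ uniformly at random.

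For $j\le m$, adversarial arrival $j$ is adjacent to $S\cup\{u_j,\dots,u_m\}$. Another $2N$ adversarial arrivals adjacent to $S$ follow. Then $\mathrm{OPT}=4N+m$ and $\delta(I)\le(e+1)/(e+3)$.

Condition on $S$ and the reserved set $B$, and let $k=|S\setminus B|$. The $k+m-j+1$ unreserved neighbors of arrival $j$ are adjacent to all earlier adversarial arrivals. By symmetry of the ranks, each is equally likely to be matched to arrival $j$. The expected number of matched resources among $u_1,\dots,u_m$ is thus at most
$$\sum_{i=1}^m\frac{i}{k+i}\ \le\ m-k\ln\frac{m+k+1}{k+1}.$$
At most $2N+k$ other resources are matched.

The variable $k$ is hypergeometric with mean $N$, so $k/N\to1$ in probability. The expected value of the algorithm is therefore at most $(e+1+o(1))N$, while $\mathrm{OPT}=(e+3+o(1))N$. ∎

### A.3. Proof of Lemma 1

Take a fractional matching $x$ of $H$ with loads $\ell$. While its support contains a cycle, shift mass alternately around the cycle until an edge vanishes. This preserves all vertex loads, so we may assume the support is a forest.

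We sample the trees independently. An edge with $x_e=1$ is a tree by itself and is always selected. Consider a tree in which $0<x_e<1$ for every edge.

**The sampler.** For a vertex $p$, let $\pi_p$ be the distribution that selects each incident edge $e$ with probability $x_e$, and no edge with the remaining probability. Root the tree and let the root draw from its distribution. Moving downward, each vertex $p$ draws from $\pi_p$ conditioned on whether its parent edge was selected.

The selected edges form a matching. By induction from the root, the selection at each $p$ has distribution $\pi_p$. This proves (a).

The probability of a matching $M$ is
$$\frac{\prod_p\pi_p(\text{the selection of }p\text{ in }M)}{\prod_{e\in M}x_e\ \prod_{e\notin M}(1-x_e)}.$$
This expression does not depend on the root. To prove (b) for $u$, we may therefore root the tree at $u$.

**Stochastic ordering.** Say that a non-root vertex is *on* if its parent edge is selected, and *off* otherwise. Consider the random set of covered resources in its subtree, including the vertex itself if it is a resource. We claim that, in the stochastic order given by inclusion:

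- for a resource, this set is larger when the vertex is on than when it is off;
- for an arrival, this set is smaller when the vertex is on than when it is off.

We argue by induction from the leaves. Given the selection at a vertex $p$, its child subtrees are independent. If $p$ is on, all its children are off. If $p$ is off, at most one child is on.

If $p$ is an arrival, its children are resources, and turning one on enlarges the set. If $p$ is a resource, its children are arrivals, and turning one on shrinks the set. A resource is also certainly covered when it is on. This proves the claim.

At the root $u$, the event $u\notin B$ means that all children are off. Every other selection turns one child on, which stochastically shrinks $B\setminus\{u\}$. Hence the law of $B\setminus\{u\}$ given $u\notin B$ dominates its unconditional law. This gives (b) when $\ell_u<1$. When $\ell_u=1$, both sides of (b) are zero. ∎

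### A.4. Proofs of Theorem 2 and Remark 1

We first prove the analog of Lemma 2 for budgeted allocation.

**Lemma 5 (Value of a Reservation with Small Bids).** *For every $\ell\in\mathcal L$ and every allocation with adversarial loads $s$, we have $\mathbb E[\mathrm{RB}]\ge(1-2\sqrt\varepsilon)\,W(\ell,s)$.*

*Proof.* Let $Q_u$ be the smaller of $1$ and the final level $q_u$. These values do not depend on the algorithm's random choices. When $v\in A$ is assigned to $u$ at level $q<1$ with load $a$, set $L_v=w_ua\psi(q)$ and add $w_u(\psi(q)-\psi(q+a))$ to $K_u$.

We claim that
$$a\psi(q)+\psi(q)-\psi(q+a)\ \le\ (1+\varepsilon)\min\{a,1-q\}.$$
If $q+a\le1$, the left side equals $a+e^{q-1}(e^a-1-a)\le a+a^2$. Otherwise, it equals $(1+a)\psi(q)\le(1+\varepsilon)(1-q)$.

At the end, $K_u=w_u(\psi(\ell_u)-\psi(Q_u))$. By the assignment rule, $L_v\ge w_ua_{uv}\psi(Q_u)$ for all $u$ and all $v\in A$, where $L_v=0$ for an unassigned arrival. Since $s_u\le1$,
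$$(1+\varepsilon)\,w\cdot(Q-\ell)\ \ge\ \sum_{v\in A}L_v+\sum_uK_u\ \ge\ \sum_uw_us_u\psi(\ell_u).$$
Thus $w\cdot Q\ge W(\ell,s)/(1+\varepsilon)$.

The realized predictable load $X_u$ has mean $\ell_u$ and variance at most $\varepsilon\ell_u$. The total load of $u$ is at least $Y=X_u+Q_u-\ell_u$, which has mean $Q_u$ and variance at most $\varepsilon Q_u$. With $\eta=\sqrt\varepsilon/2$,
$$Y-1=(Y-Q_u-\eta)+(\eta-1+Q_u)\ \le\ \frac{(Y-Q_u)^2}{4\eta}+\eta Q_u.$$
The right side is nonnegative, so $\mathbb E[(Y-1)^+]\le\sqrt\varepsilon\,Q_u$. Therefore $\mathbb E[\mathrm{RB}]\ge(1-\sqrt\varepsilon)\,w\cdot Q$, and the lemma follows. ∎

*Proof of Theorem 2.* Let $\ell$ maximize the concave function $\sum_uw_u\int_0^{\ell_u}c(\xi)\,d\xi$ over $\mathcal L$. Its first-order optimality condition is (5). Lemma 3, together with Lemma 2 or Lemma 5, gives the linear guarantee. The ratio follows from (2), and optimality follows from Proposition 1. ∎

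*Proof of Remark 1.* Let $P$ contain $n_j=\lceil fp_j\rceil$ copies of type $j$. Choose $\ell$ as in Theorem 2, and use the same assignment probabilities for all copies of a type. Treat the first $n_j$ arrivals of type $j$ as predictable. If the number $N_j$ of draws of type $j$ is less than $n_j$, append $n_j-N_j$ fictitious copies at the end for the analysis.

Let $(y,s)$ be the loads of the drawn and adversarial arrivals in an optimal solution of the realized instance. Their expectations satisfy $\bar y\in\mathcal L$ and $\bar y_u+\bar s_u\le1$.

In the completed instance, the arrivals treated as adversarial include a distinct copy of each true adversarial arrival. Apply Lemma 5 conditionally on the draws. Since $W$ is affine in $s$, the expected value on the completed instance is at least $(1-2\sqrt\varepsilon)W(\ell,\bar s)$.

We have $\mathbb E[(n_j-N_j)^+]\le1+\sqrt{fp_j}\le2n_j/\sqrt\mu$. The fictitious copies therefore contribute at most $(2/\sqrt\mu)\,w\cdot\ell\le(2/\sqrt\mu)W(\ell,\bar s)$ in expectation. Applying Lemma 3 to $(\bar y,\bar s)$ completes the proof. ∎

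### A.5. Proof of Theorem 3

**Lower bound.** Fix $\theta$ and write $f_0,f_1$ for $f_0(\theta),f_1(\theta)$. We have
$$f_0\le f_1\le f_0+\theta,\qquad f_0\le1-\theta.$$
The first two inequalities hold because $F$ is nondecreasing in $x$ with slope at most $1$. The last follows by taking $z=1$.

Let $\chi(x)=\min\{f_0,\psi(x)\}$, which is concave and nonincreasing on $[0,1]$. Let $y^*\in\mathcal L$ attain $\mathrm{OPT}_P$. Choose $z\in\mathcal L$ to maximize the concave function
$$\sum_uw_u\int_0^{z_u}\chi\big(\theta y_u^*+(1-\theta)\xi\big)\,d\xi,$$
and reserve $\ell=\theta y^*+(1-\theta)z\in\mathcal L$. First-order optimality gives $\sum_uw_u\chi(\ell_u)(y_u-z_u)\le0$ for all $y\in\mathcal L$.

Let $(y,s)$ be the loads of an optimal allocation. Since $s_u(\psi(\ell_u)-f_0)\ge(1-y_u)(\chi(\ell_u)-f_0)$,
$$\begin{aligned}W(\ell,s)-f_0\,\mathrm{OPT}&\ge\sum_uw_u\big(\ell_u-f_0+(1-y_u)\chi(\ell_u)\big)\\&\ge\sum_uw_u\big(\ell_u-f_0+(1-z_u)\chi(\ell_u)\big).\end{aligned}$$

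We claim that each resource satisfies
$$\ell_u+(1-z_u)\chi(\ell_u)\ \ge\ f_0+(f_1-f_0)y_u^*.$$
For fixed $z_u$, the left side is concave in $y_u^*$, so it suffices to check $y_u^*\in\{0,1\}$. If $\chi(\ell_u)=\psi(\ell_u)$, the claim is the definition of $f_0$ or $f_1$. Otherwise, the left side equals
$$\theta y_u^*+(1-\theta)z_u+(1-z_u)f_0\ \ge\ \theta y_u^*+f_0,$$
which suffices because $\theta\ge f_1-f_0$.

Summing over resources yields
$$W(\ell,s)\ \ge\ f_0\,\mathrm{OPT}+(f_1-f_0)\,\mathrm{OPT}_P.\tag{6}$$
When $\delta(I)\le\delta$, the right side is at least $((1-\delta)f_1+\delta f_0)\mathrm{OPT}$. Choose the best $\theta$ and apply Lemma 2 or Lemma 5.

**Upper bound.** We have $\Gamma(0)=1$ and $\Gamma(1)=1-1/e$, so Proposition 1 covers the endpoints. Let $0<\delta<1$, and define
$$\Phi(\theta;z_0,z_1)=\delta F\big((1-\theta)z_0,z_0\big)+(1-\delta)F\big(\theta+(1-\theta)z_1,z_1\big).$$
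This function is concave in $\theta$. It is convex in $(z_0,z_1)$, because
$$\frac{d^2}{dz^2}F(\alpha+mz,z)=m\big(2-m(1-z)\big)e^{\alpha+mz-1}\ge0$$
for $m=1-\theta$ and $\alpha\in\{0,\theta\}$. By the minimax theorem, $\Phi$ has a saddle point $(\theta^*;z_0,z_1)\in[0,1]^3$, with value $\Gamma(\delta)$.

**Claim 2.** *The saddle point has $z_0>0$, $z_1<1$ and $\theta^*>0$.*

*Proof.* We have $f_0\le1-1/e$, $f_1\le1$ and $f_0(1)=0$. For $\theta<1$, taking $z=1/2$ gives $f_1(\theta)\le1-(1-\theta)/4<1$. Hence $\Gamma(\delta)<D$, where $D=\delta(1-1/e)+1-\delta$.

If $z_0=0$, then $\Phi(1;z_0,z_1)=D$. If $z_1=1$, then $\Phi(0;z_0,z_1)\ge D$. Both contradict the saddle property. If $\theta^*=0$, then $z_0$ minimizes $F(z,z)$, which forces $z_0=0$. ∎

For large $N$, let $k=\lfloor(1-z_1)N\rfloor$ and $N_0=\lceil k/z_0\rceil$. Build the following instance.

- A set $U_1$ has $N$ resources of equal weight, with total weight $1-\delta$.
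- A set $U_0$ has $N_0$ resources of equal weight, with total weight $\delta$.
- First, $N$ predictable arrivals appear, each adjacent to all resources.
- Then come independent spikes of size $k$ on $U_1$ and of size $N_0-k$ on $U_0$.

Exactly $N$ resources lie outside the spikes, so $\mathrm{OPT}=1$. Also $\mathrm{OPT}_P\ge1-\delta$, so $\delta(I)\le\delta$.

Let $x_0,x_1\in[0,1]$ be the average fills of $U_0,U_1$ after the predictable arrivals. They satisfy $N_0x_0+Nx_1\le N$. By Claim 1 and compactness, the limit superior of any algorithm's expected value as $N\to\infty$ is at most the maximum of
$$\delta F(x_0,z_0)+(1-\delta)F(x_1,z_1)\quad\text{subject to}\quad x_1+\frac{1-z_1}{z_0}\,x_0\le1.$$

For a feasible pair, put $\theta=1-x_0/z_0\le1$. Then $x_0=(1-\theta)z_0$ and $x_1\le\theta+(1-\theta)z_1\le1$, so the objective is at most $\Phi(\theta;z_0,z_1)$.

This $\theta$ may be negative. However, $\Phi$ is concave on the whole interval of $\theta$ for which both fills lie in $[0,1]$. Its maximum over $[0,1]$ is attained at $\theta^*>0$, so no negative $\theta$ does better. The value is therefore at most $\Gamma(\delta)$. The splitting argument in Appendix A.1 extends this bound to budgeted allocation.

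**Properties of $\Gamma$.** For any $z_0,z_1\in[0,1]$, we have $(1-\delta)f_1(\theta)+\delta f_0(\theta)\le\Phi(\theta;z_0,z_1)$.

Taking $z_0=1$ and $z_1=1/2$ bounds this by $\delta(1-\theta)+(1-\delta)(1-(1-\theta)/4)$, which is at most $1-\delta$ when $\delta\le1/5$. The choice $\theta=1$ attains $1-\delta$. Thus $\Gamma(\delta)=1-\delta$ for $\delta\le1/5$.

Finally, let $0<\delta<1$ and take $z_0=z_1=z=1-\delta$. For $\theta>0$, the two fills in $\Phi$ are distinct and have weighted average $z$. Strict concavity of $F(\cdot,z)$ gives $\Phi<F(z,z)=1-\delta e^{-\delta}$. For $\theta=0$, we have $f_0=f_1=1-1/e<1-\delta e^{-\delta}$. The maximum defining $\Gamma(\delta)$ is attained, so $\Gamma(\delta)<1-\delta e^{-\delta}$. ∎
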